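\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\setkomafont{disposition}{\bfseries}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Red}[1]{\overline{#1}}
\DeclareMathOperator{\LC}{lc}

\title{Primes in the denominators of hyperelliptic continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Merkert \cite{merkert}: if the continued fraction of the square root of a polynomial is not periodic, then almost every prime divides the denominators of infinitely many partial quotients.

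Let \(K\) be a field of characteristic different from \(2\), and let \(D\in K[X]\) be monic of degree \(2d\) and not a square. The Laurent series \(\sqrt D=X^d+\dots\in K((X^{-1}))\) has an expansion
\[
\sqrt D=[a_0,a_1,a_2,\dots]=a_0+\cfrac{1}{a_1+\cfrac{1}{a_2+\ddots}}
\]
with \emph{partial quotients} \(a_n\in K[X]\) of positive degree. We write \(\ell_n\) for the leading coefficient of \(a_n\). One calls \(D\) \emph{Pellian} if \(u^2-Dv^2=1\) for some \(u,v\in K[X]\) with \(v\neq0\). By work going back to Abel \cite{abel}, this happens exactly when the expansion is eventually periodic. Over a finite field it always happens, while in characteristic \(0\) it is rare for \(d\geq2\) (see \cite{zannier}). Van der Poorten \cite{vdp01,vdp05} pointed out that this contrast brings primes into the denominators of the \(a_n\). The main theorem of Merkert's thesis says that they return infinitely often. We prove it in the following form.

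\begin{thm}\label{thm-main}
Let \(K\) be a number field, and let \(D\in K[X]\) be monic of even degree, not a square and not Pellian. Let \(\PP\) be a prime ideal not above \(2\), such that \(D\) is \(\PP\)-integral and is not a square modulo \(\PP\). Then
\[
\nu_\PP(\ell_n)<0\quad\text{for infinitely many }n .
\]
The same holds for the continued fraction of \(\mu\sqrt D\), for every \(\mu\in K^\times\).

Only finitely many \(\PP\) are excluded. So all but finitely many prime numbers divide the denominator of \(\ell_n\) for infinitely many \(n\).
\end{thm}

The proof in \cite[Sections 7.2--7.4 and 8.2]{merkert}, the only earlier one known to us, compares the entire continued fraction of \(\sqrt D\) with that of its reduction. It constructs a map between the two sequences of convergents, shows that this map is monotone and surjective, and studies the valuations of the complete quotients along its fibres. It then needs infinitely many fibres with one element, and infinitely many with more. To secure the former, it discards a further finite set of primes, which depends on the first partial quotient of minimal degree.

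Here we use just one Pell solution \((u,v)\) modulo \(\PP\) at a time, and we estimate the product \(\ell_n\ell_{n+1}\) instead of \(\ell_n\). If \(v\) is not constant, then some convergent \(p_n/q_n\) of \(\sqrt D\) has \(\deg q_n=\deg v\), and at this index
\begin{equation}\label{eq-intro}
\nu_\PP(\ell_n\ell_{n+1})<0 .
\end{equation}
This follows from three applications of one elementary lemma (Section \ref{sec-valuations}). No reduction theory of continued fractions is required, and no further primes are lost. The statement about \(\mu\sqrt D\) is automatic, because \(\ell_n\ell_{n+1}\) does not depend on \(\mu\).

The same estimate has another consequence.

\begin{thm}\label{thm-unbounded}
Under the hypotheses of Theorem \ref{thm-main}, the valuations \(\nu_\PP(\ell_n)\) are not bounded from below.
\end{thm}

For \(\deg D=4\), when the reduction has odd quasi-period length, Merkert obtains linear growth of the valuations \cite[Section 8.3]{merkert}. In the other cases their boundedness is left open there.

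\medskip

The tools are not new. Scaling an approximation so that it can be reduced, and comparing it with an approximation of the reduced series, is van der Poorten's method \cite{vdp05}. Merkert uses it too, and from his proof we keep the starting point: a partial quotient of degree \(d\) recurs modulo \(\PP\), but not over \(K\). Lemma \ref{lemma-key} is the classical criterion for the non-vanishing of a Hankel determinant, applied over the residue field (compare the linear system in \cite[Sections 3.4 and 7.3]{merkert}). Monic lifts of denominators of convergents are also used by Han \cite{han}, to compute Hankel determinants modulo the square of a prime. Our contribution is the local inequality \eqref{eq-intro} and the resulting proofs.

\medskip
\noindent\textbf{On specialization}

The argument works over any discrete valuation ring in which \(2\) is a unit, provided that the reduction of \(D\) is Pellian (Theorem \ref{thm-dvr}). For \(D=X^6+X+t\) it shows that infinitely many \(a_n\) have a pole at \(t=0\). This was expected, but not proved, in \cite[Section 8.6.2]{merkert}.

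\subsection{Notation reference}

\begin{center}
\begin{tabular}{ll}
Symbol & Description\\ \hline
\(\deg f\), \(\LC(f)\) & exponent and coefficient of the top term of a Laurent series in \(X^{-1}\)\\
\(a_n\), \(\ell_n\) & partial quotient, and \(\ell_n=\LC(a_n)\)\\
\((p_n,q_n)\) & convergent\\
\(e_n\), \(L_n\) & \(e_n=\deg q_n\) and \(L_n=\LC(q_n)\)\\ \hline
\(\cO\), \(\pi\), \(\nu\) & discrete valuation ring, uniformiser, valuation with \(\nu(\pi)=1\)\\
\(K\), \(k\) & fraction field and residue field of \(\cO\)\\
\(\nu(q)\) & least valuation of a coefficient of \(q\in K[X]\)\\
\(\Red f\) & coefficientwise reduction of \(f\in\cO((X^{-1}))\)\\
\(c_i(q)\) & coefficient of \(X^{-i}\) in \(q\sqrt D\)\\ \hline
\end{tabular}
\end{center}

\section{Continued fractions and Pell equation}\label{sec-classical}

Everything in this section is classical, and we include the proofs for completeness. The base field \(F\) has characteristic different from \(2\), and \(D\in F[X]\) is monic of degree \(2d\) and not a square.

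\subsection{Convergents}

The continued fraction is obtained by setting \(\alpha_0=\sqrt D\) and \(\alpha_{n+1}=1/(\alpha_n-a_n)\), where \(a_n\) is the polynomial part of \(\alpha_n\). The convergents are given by
\[
(p_{-1},q_{-1})=(1,0),\quad (p_0,q_0)=(a_0,1),\quad
(p_n,q_n)=a_n\,(p_{n-1},q_{n-1})+(p_{n-2},q_{n-2}).
\]
So the degrees \(e_n=\deg q_n\) satisfy \(0=e_0<e_1<\dots\), and \(L_n=\LC(q_n)\) equals \(\ell_1\cdots\ell_n\). By induction,
\[
q_np_{n-1}-p_nq_{n-1}=(-1)^n,\qquad
\sqrt D=\frac{p_n\alpha_{n+1}+p_{n-1}}{q_n\alpha_{n+1}+q_{n-1}} .
\]
The last denominator has the same leading term as \(q_{n+1}\). Hence for \(n\geq0\)
\begin{equation}\label{eq-error}
q_n\sqrt D-p_n=\frac{(-1)^n}{q_n\alpha_{n+1}+q_{n-1}}
=\frac{(-1)^n}{L_{n+1}}\,X^{-e_{n+1}}+\text{lower terms}.
\end{equation}
Then \(q_n\sqrt D+p_n\) has degree \(e_n+d\), and multiplying gives
\begin{equation}\label{eq-norm}
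\deg(p_n^2-Dq_n^2)=d+e_n-e_{n+1}<d .
\end{equation}

\subsection{Pell solutions}\label{sec-pell}

By a \emph{Pell solution} we mean a pair \(u,v\in F[X]\) with \(v\neq0\) and \(u^2-Dv^2=\omega\in F^\times\). Such \(u\) and \(v\) are non-zero and coprime. If a Pell solution exists, then \(D\) is Pellian, because \(\bigl((u^2+Dv^2)/\omega,\ 2uv/\omega\bigr)\) is a solution with \(1\) in place of \(\omega\).

The degrees of \(u+v\sqrt D\) and \(u-v\sqrt D\) add up to \(0\). They are not both \(0\), since the difference \(2v\sqrt D\) has positive degree. We always choose the sign of \(v\) so that \(M=\deg(u+v\sqrt D)\) is positive, and call \(M\) the \emph{degree} of the solution. Taking the sum and the difference of the two factors, we find
\begin{equation}\label{eq-pell}
\deg u=\deg v+d=M,\qquad \deg(u-v\sqrt D)=-M .
\end{equation}
The powers \((u-v\sqrt D)^j\) yield Pell solutions of degree \(jM\) for all \(j\geq1\).

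\begin{lemma}\label{lemma-gap}
If \(D\) is not Pellian, then \(e_{n+1}<e_n+d\) for all \(n\geq0\).
\end{lemma}
\begin{proof}
Otherwise \((p_n,q_n)\) is a Pell solution, by \eqref{eq-norm}.
\end{proof}

\begin{lemma}\label{lemma-finite}
If \(F\) is finite, then \(D\) is Pellian.
\end{lemma}
\begin{proof}
We use the same pigeonhole argument as over \(\mathbb Z\). By \eqref{eq-norm}, the non-zero polynomials \(p_n^2-Dq_n^2\) take finitely many values. So there are \(i<j\) which give the same value \(R\) and satisfy \((p_i,q_i)\equiv(p_j,q_j)\bmod R\). Then
\[
u=(p_ip_j-Dq_iq_j)/R,\qquad v=(p_iq_j-p_jq_i)/R
\]
are polynomials with \(u^2-Dv^2=1\). Here \(v\neq0\), as \(p_i/q_i\) and \(p_j/q_j\) are in lowest terms and \(e_i\neq e_j\).
\end{proof}

\section{Reduction of hyperelliptic continued fractions}

We now prove \eqref{eq-intro} and deduce the theorems of the introduction. Let \(\cO\) be a discrete valuation ring with fraction field \(K\), whose residue field \(k\) has characteristic different from \(2\). Let \(D\in\cO[X]\) be monic of degree \(2d\), with \(\Red D\) not a square. We assume that
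\begin{center}
\(D\) is not Pellian over \(K\), but \(\Red D\) is Pellian over \(k\).
\end{center}
The symbols \(a_n,\ell_n,q_n,e_n,L_n\) always refer to the expansion over \(K\).

The binomial series for the square root has coefficients in \(\mathbb Z[1/2]\). Hence \(\alpha=\sqrt D\) lies in \(\cO((X^{-1}))\), and \(\Red\alpha=\sqrt{\Red D}\). For \(q\in K[X]\) and \(i\geq1\), let \(c_i(q)\) be the coefficient of \(X^{-i}\) in \(q\alpha\). It is \(K\)-linear in \(q\), and \(\nu(c_i(q))\geq\nu(q)\). In this notation \eqref{eq-error} gives
\begin{equation}\label{eq-c}
c_i(q_n)=0\quad\text{for }1\leq i<e_{n+1},\qquad
c_{e_{n+1}}(q_n)=\pm1/L_{n+1}.
\end{equation}

\subsection{Calculating valuations}\label{sec-valuations}

Fix a Pell solution \((u,v)\) for \(\Red D\) with \(m=\deg v\geq1\).

\begin{lemma}\label{lemma-key}
If \(q\in K[X]\) has degree less than \(m\), then
\(\displaystyle\nu(q)=\min_{1\leq i\leq m}\nu(c_i(q))\).
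\end{lemma}
\begin{proof}
We may assume \(q\neq0\), and after scaling \(\nu(q)=0\). Suppose that \(c_1(q),\dots,c_m(q)\) all reduce to \(0\). Then \(\deg(\Red q\,\Red\alpha-\Red p)<-m\), where \(p\in\cO[X]\) is the polynomial part of \(q\alpha\). Together with \eqref{eq-pell}, this shows that the polynomial
\[
u\,\Red q-v\,\Red p=\Red q\,(u-v\,\Red\alpha)+v\,(\Red q\,\Red\alpha-\Red p)
\]
has negative degree, so it vanishes. As \(u\) and \(v\) are coprime, \(v\) divides \(\Red q\). But \(\Red q\) is non-zero of degree less than \(m\), a contradiction.
\end{proof}

Let \(V\in\cO[X]\) be any monic polynomial which reduces to \(v/\LC(v)\), and let \(r\geq1\) be an integer such that
\begin{equation}\label{eq-lift}
\nu(c_i(V))\geq r\quad\text{for }1\leq i<m+d .
\end{equation}
By \eqref{eq-pell} we can always take \(r=1\), and this suffices for Theorem \ref{thm-main}.

\begin{prop}\label{prop-main}
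There is an index \(n\geq1\) with \(e_n=m\), and it satisfies \(\nu(\ell_n\ell_{n+1})\leq-r\).
\end{prop}
\begin{proof}
Choose \(n\geq0\) with \(e_n\leq m<e_{n+1}\). Then \(c_1(q_n)=\dots=c_m(q_n)=0\) by \eqref{eq-c}. Since \(q_n\neq0\), Lemma \ref{lemma-key} rules out \(e_n<m\). Thus \(e_n=m\) and \(n\geq1\).

Next we apply the lemma to \(q_{n-1}\). By \eqref{eq-c}, the only non-zero \(c_i(q_{n-1})\) with \(1\leq i\leq m\) is \(c_m(q_{n-1})=\pm1/L_n\). So \(\nu(L_{n-1})\geq\nu(q_{n-1})=-\nu(L_n)\), that is,
\begin{equation}\label{eq-before}
\nu(L_{n-1}L_n)\geq0 .
\end{equation}

Finally we apply it to \(W=q_n/L_n-V\). This polynomial has degree less than \(m\), and \(c_i(W)=-c_i(V)\) for \(1\leq i\leq m\), so \(\nu(W)\geq r\). Now take \(i=e_{n+1}\), which is less than \(m+d\) by Lemma \ref{lemma-gap}. Both terms on the right of
\[
\pm\frac1{L_nL_{n+1}}=c_i(q_n/L_n)=c_i(V)+c_i(W)
\]
have valuation at least \(r\), whence
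\begin{equation}\label{eq-after}
\nu(L_nL_{n+1})\leq-r .
\end{equation}
As \(\ell_n\ell_{n+1}=L_{n+1}/L_{n-1}\), the claim follows by subtracting \eqref{eq-before} from \eqref{eq-after}.
\end{proof}

\begin{rem}
Hankel determinants explain why the product \(\ell_n\ell_{n+1}\) is convenient. Put \(H_n=\det\bigl(c_{i+j-1}(1)\bigr)_{1\leq i,j\leq n}\in\cO\). If \(a_1,a_2,\dots\) are all linear, the classical formula for Jacobi continued fractions reads \(\ell_n\ell_{n+1}=-H_n^2/(H_{n-1}H_{n+1})\) (see \cite{hone} for its use on hyperelliptic curves). The Pell solution makes \(H_m\) a unit and \(H_{m+1}\) a non-unit. The proof above needs no assumption on the degrees.
\end{rem}

\subsection{Primes in infinitely many denominators}

\begin{thm}\label{thm-dvr}
Under the assumptions of this section, let \(\mu\in K^\times\) and \(\mu\sqrt D=[b_0,b_1,\dots]\). Then \(\nu(\LC(b_n))<0\) for infinitely many \(n\).
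\end{thm}
\begin{proof}
By Section \ref{sec-pell}, \(\Red D\) has Pell solutions of arbitrarily large degree. So Proposition \ref{prop-main} gives infinitely many \(n\) with \(\nu(\ell_n\ell_{n+1})<0\). Replacing \(\alpha_0\) by \(\mu\alpha_0\) multiplies \(\alpha_n\) and \(a_n\) by \(\mu\) for even \(n\), and by \(\mu^{-1}\) for odd \(n\). Hence \(\LC(b_n)\LC(b_{n+1})=\ell_n\ell_{n+1}\), and for each of our indices one of the two factors has negative valuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let \(\cO\) be the valuation ring of \(\nu_\PP\). Its residue field is finite, so \(\Red D\) is Pellian by Lemma \ref{lemma-finite}, and Theorem \ref{thm-dvr} applies.

Only finitely many \(\PP\) divide \(2\) or a denominator of \(D\). If \(\Red D\) is a square for some other \(\PP\), then \(\Red\alpha\) is a polynomial, so the coefficient \(\pm1/\ell_1\) of \(X^{-e_1}\) in \(\alpha\) has positive valuation. This too happens for only finitely many \(\PP\).

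Lastly, write \(\ell_n=x/y\) with \(x\) an algebraic integer and \(y\) a positive integer. If \(\nu_\PP(\ell_n)<0\), then the prime number below \(\PP\) divides \(y\).
\end{proof}

\begin{rem}
The proof also locates the denominators. If \(\Red D\) has a Pell solution of degree \(M\), we obtain one index \(n\) with \(e_n=jM-d\) for each \(j>d/M\). Consecutive ones differ by at most \(M\), so the prime recurs with bounded gaps.
\end{rem}

\subsection{Unbounded valuations}\label{sec-unbounded}

When \(k\) has positive characteristic, a better choice of \(V\) makes \(r\) as large as we like.

\begin{proof}[Proof of Theorem \ref{thm-unbounded}]
Keep \(\cO\) as in the previous proof, and let \(\pp\) be the characteristic of \(k\). Take a Pell solution for \(\Red D\) of degree \(M>d\), and lift it to \(U_0,V_0\in\cO[X]\) of degrees \(M\) and \(M-d\). For \(j\geq0\) put \(N=\pp^j\) and \(m=NM-d\), and write
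\[
(U_0-V_0\alpha)^N=U_j-V_j\alpha,\qquad U_j,V_j\in\cO[X].
\]
The binomial theorem gives \(\deg V_j\leq m\). The pair \((\Red{U_j},\Red{V_j})\) is a Pell solution of degree \(NM\), so \(\deg\Red{V_j}=m\). Therefore \(V_j\) has degree \(m\), and its leading coefficient is a unit.

By \eqref{eq-pell}, we have \(U_0-V_0\alpha\equiv\eta\bmod\pi\) for some \(\eta\in\cO((X^{-1}))\) of degree \(-M\). Since \(\pi\) divides \(\pp\), a congruence \(x\equiv y\bmod\pi^s\) with \(s\geq1\) implies \(x^\pp\equiv y^\pp\bmod\pi^{s+1}\). It follows that
\[
U_j-V_j\alpha\equiv\eta^N\bmod\pi^{j+1},\qquad \deg\eta^N=-(m+d).
\]
So \(V=V_j/\LC(V_j)\) satisfies \eqref{eq-lift} with \(r=j+1\), and Proposition \ref{prop-main} yields
\begin{equation}\label{eq-power}
\nu(\ell_n)+\nu(\ell_{n+1})\leq-(j+1)\quad\text{for the index \(n\) with }e_n=\pp^jM-d .
\end{equation}
As \(j\) is arbitrary, the theorem follows.
\end{proof}

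\section{Examples}

We finish with one example of reduction modulo a prime and one of specialization. Both use the identity
\begin{equation}\label{eq-example}
(2Y^{2d-1}+1)^2-(Y^{2d}+Y)\,(2Y^{d-1})^2=1 .
\end{equation}

\subsection{Reduction modulo 3}

Van der Poorten \cite[Section 4.1]{vdp05} shows that \(D=X^4-2X^3+3X^2+2X+2\) is not Pellian over \(\mathbb Q\), so \(e_n=n\) by Lemma \ref{lemma-gap}. From the partial quotients listed there we read off the following valuations.
\begin{center}
\begin{tabular}{l|rrrrrrrr}
\(n\) & 1&2&3&4&5&6&7&8\\ \hline
\(\nu_3(\ell_n)\) & \(0\)&\(-1\)&\(3\)&\(-4\)&\(3\)&\(-1\)&\(0\)&\(-2\)
\end{tabular}
\end{center}
Modulo \(3\) we have \(\Red D=Y^4+Y\) with \(Y=X+1\), so \eqref{eq-example} is a Pell solution of degree \(M=3\). Proposition \ref{prop-main} applies at \(n=1,4,7\), where \(\nu_3(\ell_n\ell_{n+1})\) equals \(-1,-1,-2\). In particular \eqref{eq-power} is an equality for \(j=0\) and \(j=1\).

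\subsection{Specialization at \texorpdfstring{\(t=0\)}{t=0}}

The polynomial \(D=X^6+X+t\) is not Pellian over \(\mathbb C(t)\), by Masser and Zannier \cite{mz} (see also \cite[Section 8.6.1]{merkert}). Its specialization \(X^6+X\) is Pellian by \eqref{eq-example}. We apply Theorem \ref{thm-dvr} with \(\cO=\mathbb C[t]_{(t)}\) and find that \(\ell_n\) has a pole at \(t=0\) for infinitely many \(n\). The first index given by Proposition \ref{prop-main} is \(n=1\), and indeed
\[
a_1=2X^2-2tX+2t^2,\qquad a_2=-\frac{X+t}{2t^3},\qquad \ell_1\ell_2=-t^{-3}.
\]

\end{document}
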